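\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PA}{\mathbf{P}}
\newcommand{\EA}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}

\title{Extinction, Transience and Recurrence for Branching Random Walks in an iid Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify uniformly elliptic Branching Random Walks in an iid Random Environment (BRWRE) on the Cayley Graph of any infinite finitely generated group. Branching and movement may be dependent, and particles may die. We prove that the quenched mean population size has a deterministic growth rate $\beta$ and that the process survives if and only if $\beta>1$. In particular, the critical process dies out. On survival the population grows at rate $\beta$, and the spectral radius decides between transience and strong recurrence. The explicit formula for the spectral radius that is known on $\Z^d$ is shown to hold exactly on the amenable groups.
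\end{abstract}

\section{Introduction}

A Branching Random Walk in Random Environment (BRWRE) is a population of particles on a Cayley Graph. Every vertex carries a reproduction law. These laws are drawn independently from one distribution and are then kept fixed. In each generation every particle is replaced by a random collection of children at neighboring vertices, according to the law at its position. The population may die out, it may survive while leaving every finite set, or it may keep coming back.

M\"uller \cite{mueller06} classified the BRWRE on Cayley Graphs when particles never die and branching is independent of movement. The process is then either transient or strongly recurrent, and a spectral radius tells which. On $\Z^d$ this gives an explicit criterion. In \cite{mueller08} he treated dependent branching and movement, the model of Comets and Popov \cite{comets07}. For trees see Machado and Popov \cite{machado03}. Still without death, Comets and Popov \cite{comets07b} found the growth rate of the population on $\Z^d$.

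If particles may die, the transient regime splits into extinction and survival, and the spectral radius does not separate the two. Gantert, M\"uller, Popov and Vachkovskaia \cite{gantert10} completed the classification for nearest-neighbor steps on $\Z$, using products of $2\times2$ random matrices. Bartsch, Gantert and Kochler \cite{bartsch09} treated a directed model on the half-line. Chen, Gu and Zhao \cite{chen26} studied survival on $\Z^d$ for simple random walk steps and two offspring laws. To our knowledge, no general criterion for survival was available on $\Z^d$, $d\geq2$. The picture is complete for a different model on $\Z^d$, in which the environment is resampled in every generation. There survival is equivalent to positivity of a polymer free energy, by Comets and Yoshida \cite{comets11} and, in the critical case, Garet and Marchand \cite{garet13}. For general branching processes with infinitely many types, survival and survival in expectation are governed by two different eigenvalues, see Maillard and Tough \cite{maillard25}.

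We give the full classification on every infinite finitely generated group, see Theorem \ref{thm:main}. Let $\eta(n)$ be the number of particles at time $n$, and let $\rho$ be the spectral radius of the mean matrix. We show that $\beta=\lim(\E_\omega\eta(n))^{1/n}$ exists and is deterministic, and that the BRWRE
\begin{itemize}
\item dies out if $\beta\leq1$,
\item survives with positive probability and is transient if $\rho\leq1<\beta$,
\item survives with positive probability and is strongly recurrent on survival if $\rho>1$.
\end{itemize}
Moreover $\eta(n)^{1/n}\to\beta$ almost surely on survival. As in \cite{mueller06}, steps are bounded and uniformly elliptic. The offspring laws only need finite means, and no symmetry is assumed. In Theorem \ref{thm:amen} we determine the groups on which the explicit criterion of \cite{mueller06,mueller08} is valid.

The role of $\rho$ is established by the methods of \cite{comets07,mueller06,gantert10}. The new statements are those on $\beta$, and they meet two difficulties. First, a line of descent can return to a part of the environment that its ancestors have already selected. So the mean population size has no evident supermultiplicativity, and on a group of exponential growth one cannot pass to point-to-point quantities at small cost. We overcome this with a lower tail estimate, Lemma \ref{lem:tail}, which is doubly exponential on such groups. Its proof combines the averaging over starting points of Benjamini, Kalai and Schramm \cite{bks03}, the use of noise to create many nearly optimal paths as in Chatterjee \cite{chatterjee08}, and Talagrand's inequality. Second, the block construction used for the critical case in \cite{garet13} relies on the symmetries of the lattice. We replace it by a restart argument along the level sets of a superharmonic function, see Section \ref{sect:ext}.

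\section{Preliminaries}

Throughout, $G$ is an infinite group with identity $o$, and $S$ is a finite symmetric generating set, which may contain $o$. In the Cayley Graph the neighbors of $x$ are the vertices $xs$, $s\in S$. We write $d$ for the graph distance and $B_n$ for the ball of radius $n$ around $o$. Since $|B_{n+k}|\leq|B_n||B_k|$, the sequence $|B_n|^{1/n}$ converges. The group has \emph{exponential growth} if the limit exceeds $1$.

An offspring configuration is a vector $v=(v_s)_{s\in S}$ of non-negative integers, and $|v|:=\sum_sv_s$. Let $\mathcal M$ be the set of probability measures on such vectors under which $|v|$ has finite mean. Let $Q$ be a probability measure on $\mathcal M$. The environment $\omega=(\omega_x)_{x\in G}$ has law $\Theta:=Q^{\otimes G}$, and $\EA$ is the expectation under $\Theta$. We make two standing assumptions. There are $\gamma\in(0,1)$ and a set $S'\subseteq S$ that generates $G$ as a semigroup such that
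\begin{equation}\label{eq:ell}
\Theta\big(\omega_o(v_s\geq1)\geq\gamma\ \ \forall s\in S'\big)=1,
\end{equation}
and the process is not a single random walker:
\begin{equation}\label{eq:nd}
\Theta\big(\omega_o(|v|=1)=1\big)<1.
\end{equation}
A path is \emph{elliptic} if all its steps belong to $S'$. We fix $\ell$ such that every $s\in S$ is a product of $j(s)$ elements of $S'$, where $1\leq j(s)\leq\ell$.

Let $m_x(s):=\sum_vv_s\,\omega_x(v)$. The mean matrix $M=M_\omega$ has the entries $M(x,xs)=m_x(s)$. The \emph{weight} of a path is the product of the entries of $M$ along it, and
$$W_n(x):=M^n\one(x)$$
is the total weight of the paths of length $n$ from $x$. Let $\K\subseteq[0,\infty)^S$ be the support of the law of $m_o$, and let $m^*:=\sup_{m\in\K}\sum_sm(s)$. If an elliptic path of length $j$ leads from $x$ to $y$, then
\begin{equation}\label{eq:harnack}
W_{n+j}(x)\geq\gamma^jW_n(y).
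\end{equation}
Hence
$$\beta:=\limsup_{n\to\infty}W_n(x)^{1/n}$$
does not depend on $x$. By ergodicity it is almost surely constant.

For a finite set $F\subset G$ and $\sigma\in\K^F$, let $M_\sigma$ be the $F\times F$ matrix with $M_\sigma(x,xs)=\sigma_x(s)$. We define $\rho$ as the supremum of the Perron eigenvalues of all these matrices. The next lemma is a version of the dynamic programming argument in \cite{mueller06,mueller08}. It is important for us that $h$ does not depend on the environment.

\begin{lem}\label{lem:h}
If $\rho<\infty$, then $\K$ is bounded and there is a function $h>0$ on $G$, with $\log h$ Lipschitz, such that
\begin{equation}\label{eq:h}
\sum_{s\in S}m(s)h(xs)\leq\rho\,h(x)\quad\forall x\in G,\ m\in\K.
\end{equation}
In all cases, $\limsup_nM_\omega^n(x,x)^{1/n}=\rho$ for $\Theta$-a.a.\ $\omega$, and $\rho\leq\beta\leq m^*$.
\end{lem}

\begin{proof}
Let $\rho<\infty$. Choose increasing finite sets $\K_n$ whose union is dense in $\K$. Put $F=B_n$ and $t=\rho+1/n$. For $\sigma\in\K_n^F$ let
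$$f_\sigma:=(t-M_\sigma)^{-1}\one=\sum_{k\geq0}t^{-k-1}M_\sigma^k\one$$
on $F$, and $f_\sigma:=0$ elsewhere. Take a $\sigma$ that maximizes $\sum_xf_\sigma(x)$. We claim that
$$\sum_sm(s)f_\sigma(xs)\leq M_\sigma f_\sigma(x)\leq tf_\sigma(x)\quad\forall x\in F,\ m\in\K_n.$$
The second inequality is clear. If the first one failed, replacing $\sigma_x$ by $m$ would give a $\sigma'$ with $(t-M_{\sigma'})f_\sigma\leq\one$, strictly at $x$. Then $f_\sigma\leq f_{\sigma'}$, strictly at $x$, against maximality.

Let $h_n:=f_\sigma/f_\sigma(o)$. We have $\gamma h_n(xs)\leq(\rho+1)h_n(x)$ for $x\in B_n$ and $s\in S'$. So for each $x$ the values $h_n(x)$ are eventually bounded away from $0$ and $\infty$. Any subsequential limit $h$ satisfies (\ref{eq:h}). In particular $\gamma h(xs)\leq\rho h(x)$ for $s\in S'$, so $\log h$ is Lipschitz. Now (\ref{eq:h}) shows that $\K$ is bounded and that $M_\omega^n(x,x)\leq\rho^n$.

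By irreducibility, $\limsup_nM_\omega^n(x,x)^{1/n}$ does not depend on $x$. Almost surely every pattern $\sigma\in\K^F$ occurs with arbitrary precision on some translate of $F$. By continuity of the Perron eigenvalue, the $\limsup$ is at least $\rho$. Finally, $M^n(x,x)\leq W_n(x)\leq(m^*)^n$.
\end{proof}

\subsection{Branching Markov Chains}

For fixed $\omega$, each particle at $x$ draws $v$ from $\omega_x$, independently of everything else. In the next generation it is replaced by $v_s$ particles at $xs$, for every $s\in S$. We write $\P_{\omega,x}$ for the law of this Branching Markov Chain started with one particle at $x$, and $\PA_x:=\int\P_{\omega,x}\,\Theta(d\omega)$ for the annealed law. The particles at time $n$ have positions $x_1(n),\dots,x_{\eta(n)}(n)$. Note that $\E_{\omega,x}\eta(n)=W_n(x)$.

\begin{defn}
\emph{Survival} is the event that $\eta(n)\geq1$ for all $n$. Given $\omega$, the process \emph{survives} if this event has positive probability, and \emph{dies out} otherwise. It is \emph{transient} if almost surely every vertex is visited finitely often. It is \emph{strongly recurrent on survival} if, almost surely on survival, every vertex is visited infinitely often.
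\end{defn}

By (\ref{eq:ell}), a particle has a line of descent along a given elliptic path of length $j$ with probability at least $\gamma^j$. So the property of surviving does not depend on the starting point, and it has $\Theta$-probability $0$ or $1$. By translation invariance we may always start at $o$.

We use L\'evy's $0$-$1$ law in the following form. If $(\F_n)$ is a filtration and $E\in\F_\infty$, then $E$ occurs almost surely on the event $\{\limsup_nP(E\mid\F_n)>0\}$. Together with (\ref{eq:ell}) it gives:
\begin{enumerate}
\item[(R)] Almost surely, if some finite set is occupied at infinitely many times, then so is every vertex.
\end{enumerate}

\subsection{Two Inequalities on Product Spaces}

Let $\Sigma$ be a finite set with a probability measure of full support, and let $P$ be the product measure on a finite power of $\Sigma$. For a set $\B$ of configurations, the convex distance is
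$$d_c(\xi,\B):=\sup_{\alpha\geq0,\ \sum_x\alpha_x^2\leq1}\ \inf_{\xi'\in\B}\ \sum_x\alpha_x\one\{\xi_x\neq\xi'_x\}.$$
Talagrand's inequality \cite[Theorem 4.1.1]{talagrand95} gives
\begin{equation}\label{eq:tal}
P(\B)\,P\big(d_c(\cdot,\B)\geq t\big)\leq e^{-t^2/4}\quad\forall t>0.
\end{equation}

Let $\xi^0$ have law $P$, and obtain $\xi$ from $\xi^0$ by resampling each coordinate independently with probability $\delta\in(0,1)$. Put $T_\delta f(\xi^0):=E[f(\xi)\mid\xi^0]$. By the general hypercontractivity theorem \cite[Chapter 10]{odonnell14}, there is $q\in(1,2)$ such that
\begin{equation}\label{eq:hyp}
\|T_\delta f\|_{L^2(P)}\leq\|f\|_{L^q(P)}\quad\forall f.
\end{equation}
The exponent $q$ depends only on $\delta$ and on the smallest atom of the measure on $\Sigma$, and not on the number of coordinates.

\section{BRWRE on Cayley Graphs}

We start with the role of the spectral radius. The first two lemmas adapt the seeds of \cite{comets07} and the embedded Galton-Watson process of \cite{gantert06,mueller06}. For $G=\Z$ compare \cite{gantert10}.

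\begin{lem}\label{lem:seed}
Let $F\subset G$ be finite and let $\mathcal A\subseteq\mathcal M^F$ have positive $Q^{\otimes F}$-measure. Then, $\PA_o$-almost surely on survival, the set $D:=\{z:(\omega_{zx})_{x\in F}\in\mathcal A\}$ is occupied at infinitely many times.
\end{lem}

\begin{proof}
Let $F\subseteq B_r$. Let $\F_n$ be generated by the process up to time $n$ and by the environment within distance $r$ of the vertices occupied before time $n$. Given $\F_n$, the rest of the environment is iid with marginal $Q$.

By (R), a surviving process visits infinitely many vertices. So there are infinitely many times $n$ at which some ball $zB_{2r}$ is entered for the first time. At such a time the environment in $zB_r$ has not been revealed. With conditional probability at least $Q^{\otimes F}(\mathcal A)\gamma^{2r\ell}$, the vertex $z$ belongs to $D$ and is occupied at some time $\geq n$. Apply L\'evy's law to the events that $D$ is occupied after time $N$, for $N\geq1$.
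\end{proof}

\begin{lem}\label{lem:local}
For $\Theta$-a.a.\ $\omega$ the following holds.
\begin{enumerate}
\item[(i)] If $m^*\leq1$, the process dies out.
\item[(ii)] If $\rho\leq1$, the process is transient.
\item[(iii)] If $\rho>1$, the process survives and is strongly recurrent on survival.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The population size is a non-negative integer-valued supermartingale, so it is eventually constant. By (\ref{eq:ell}) and $m^*\leq1$, the variable $|v|$ can be constant under $\omega_o$ only if it equals $1$. So by (\ref{eq:nd}) there is $\delta>0$ such that $\max_k\omega_o(|v|=k)\leq1-\delta$ with positive probability. Whenever a vertex with this property is occupied, the population size changes in the next step with conditional probability at least $\delta$. By Lemma \ref{lem:seed} and L\'evy's law, it changes infinitely often on survival. Hence survival has probability $0$.

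(ii) By (i) we may assume $m^*>1$. Then there is a vertex $x$ with $\omega_x(|v|\geq2)>0$. Start at $x$, and group the particles that visit $x$ by the number of earlier visits to $x$ in their ancestry line. This gives a Galton-Watson process. Its offspring mean is the weight of the first-return loops at $x$, which is at most $1$ by (\ref{eq:h}). By (\ref{eq:ell}) the offspring number exceeds $1$ with positive probability. So the Galton-Watson process dies out, and $x$ is visited finitely often. Transience follows from (R) and (\ref{eq:ell}).

(iii) There is a finite $F$ such that, with positive probability, the restriction of $M_\omega$ to $F$ has Perron eigenvalue larger than $1$. In this case the process killed outside $F$ is a supercritical multi-type Galton-Watson process, and it survives from some vertex of $F$. After a translation we find $\delta>0$ and a set $\mathcal A\subseteq\mathcal M^F$ of positive measure on which the killed process survives from $o$ with probability at least $\delta$. The set $D$ of Lemma \ref{lem:seed} is almost surely non-empty, so the process survives. By that lemma and L\'evy's law, on survival some finite set is occupied at infinitely many times. We conclude with (R).
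\end{proof}

It remains to study the case $\rho\leq1<m^*$. Here we fix the function $h$ of Lemma \ref{lem:h} and call $\phi:=-\log h$ the \emph{height}. Let $c_0>0$ be a Lipschitz constant of $\phi$. Since $Mh\leq h$,
$$H_n:=\sum_{i=1}^{\eta(n)}h(x_i(n))$$
is a supermartingale under $\P_{\omega,x}$.

\begin{lem}\label{lem:up}
Let $\rho\leq1<m^*$. There are $c,c_1>0$ and, for each $x\in G$, a deterministic infinite elliptic path $\pi_x$ starting at $x$, such that
$$\phi(\pi_x(i))\geq\phi(x)+ci-c_1\quad\forall i\geq0.$$
\end{lem}

\begin{proof}
Take $m\in\K$ with $\sum_sm(s)=m^*$. By (\ref{eq:h}), every $x$ has a neighbor of height at least $\phi(x)+\log m^*$. Iterate this, and replace each step by at most $\ell$ elliptic steps. One can take $c=\ell^{-1}\log m^*$ and $c_1=c_0\ell+\log m^*$.
\end{proof}

\subsection{Survival}\label{sect:surv}

The hypothesis $\beta>1$ only says that $W_n(o)$ is large along a random subsequence. The next lemma turns this into an estimate that is strong enough for a union bound over balls.

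\begin{lem}\label{lem:tail}
Let $\rho\leq1<\beta$. There is $b>0$ such that, for every $K>0$, there are infinitely many $n$ with
$$\Theta\Big(\max_{k\leq2\ell n}W_k(o)<e^{bn}\Big)\leq|B_n|^{-K}.$$
\end{lem}

\begin{proof}
\underline{Step 1: positive weights with finitely many values.} Choose $\lambda\in(1,\beta)$ and $b>0$ with $e^{4b}<\beta/\lambda$. Choose $\zeta>0$ with $\theta:=\lambda^{-1}+\zeta|S|\gamma^{-\ell}<1$, and put
$$\xi_x(s):=\zeta\Big(1+\Big\lfloor\frac{m_x(s)}{\lambda\zeta}\Big\rfloor\Big),\qquad\widetilde M_\xi(x,xs):=\xi_x(s).$$
The vectors $\xi_x$ are iid and have positive entries. As $\K$ is bounded, their law has a finite support $\Sigma$. Since $M^{j(s)}(x,xs)\geq\gamma^\ell$, we have entrywise
$$\lambda^{-1}M\leq\widetilde M_\xi\leq\lambda^{-1}M+\zeta\gamma^{-\ell}\sum_{s\in S}M^{j(s)}.$$
The right side is a polynomial in $M$ of degree at most $\ell$, with non-negative coefficients of sum $\theta$. Therefore
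\begin{equation}\label{eq:compare}
\widetilde M_\xi h\leq\theta h\qquad\mbox{and}\qquad\widetilde M_\xi^k\one(g)\leq\max_{i\leq\ell k}W_i(g).
\end{equation}
At each vertex the first inequality involves only one coordinate of $\xi$. So it holds for every $\xi\in\Sigma^G$.

Let $V_\xi(g):=\sum_{k\leq n}\widetilde M_\xi^k\one(g)$ and $p_n:=\Theta(V_\xi(o)\geq e^{4bn})$. Since $V_\xi(o)\geq\lambda^{-n}W_n(o)$, the event in $p_n$ almost surely occurs for infinitely many $n$. By the Borel-Cantelli lemma, $p_n\geq n^{-2}$ for infinitely many $n$. From now on $n$ is a large number with this property.

Fix $\eps\in(0,1]$ with $\gamma^{\ell\eps}\geq e^{-b}$, put $r:=\lfloor\eps n\rfloor$, and let
$$\B:=\{\xi:\ V_\xi(g)<e^{3bn}\ \ \forall g\in B_r\}.$$
If $\xi\notin\B$, then (\ref{eq:compare}) and (\ref{eq:harnack}) give a $k\leq2\ell n$ with
$$W_k(o)\geq\gamma^{\ell r}e^{3bn}/(n+1)\geq e^{bn}.$$
So it suffices to show that $\Theta(\B)\leq|B_n|^{-K}$. Only the coordinates in $B_{2n}$ matter in what follows.

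\underline{Step 2: local times.} Choose a path of length at most $n$ from $g$, with probability proportional to its $\widetilde M_\xi$-weight. Let $l_x(\xi,g)$ be the expected number of steps that it takes from $x$. Then
\begin{equation}\label{eq:lt}
\sum_xl_x(\xi,g)\leq n,\qquad l_x(\xi,g)\leq(1-\theta)^{-1}.
\end{equation}
For the second bound, take a path with a marked visit to $x$ and cut out the loop between its first visit to $x$ and the marked one. What remains is again a path of length at most $n$. This path and the loop determine the original marked path. The loops at $x$ have total weight $\sum_k\widetilde M_\xi^k(x,x)\leq(1-\theta)^{-1}$, by (\ref{eq:compare}).

Let $C\geq b$ be such that $e^C$ bounds the ratio of any two entries of vectors in $\Sigma$. By Jensen's inequality,
$$V_{\xi'}(g)\geq V_\xi(g)\exp\Big(-C\sum_xl_x(\xi,g)\one\{\xi_x\neq\xi'_x\}\Big).$$
Put $\delta:=b/(2C)$. For $g\in B_r$ with $V_\xi(g)\geq e^{4bn}$ we obtain
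\begin{equation}\label{eq:cert}
\sum_xl_x(\xi,g)\one\{\xi_x\neq\xi'_x\}\geq2\delta n\quad\forall\xi'\in\B.
\end{equation}

\underline{Step 3: subexponential growth.} By (\ref{eq:lt}), $\sum_xl_x(\xi,o)^2\leq n/(1-\theta)$. So (\ref{eq:cert}) shows that $d_c(\xi,\B)\geq2\delta\sqrt{(1-\theta)n}$ with probability at least $p_n$. By (\ref{eq:tal}),
$$\Theta(\B)\leq n^2e^{-\delta^2(1-\theta)n}.$$
This proves the lemma if $|B_n|^{1/n}\to1$.

\underline{Step 4: exponential growth.} We average over the starting point. Let $\one_g(\xi)$ be the indicator of $\{V_\xi(g)\geq e^{4bn}\}$, and define
$$\Phi(\xi):=\frac1{|B_r|}\sum_{g\in B_r}\one_g(\xi),\qquad\bar l_x(\xi):=\frac1{|B_r|}\sum_{g\in B_r}\one_g(\xi)\,l_x(\xi,g).$$
Then $\EA\Phi=p_n$, $\sum_x\bar l_x\leq n\Phi$ and $\bar l_x\leq(1-\theta)^{-1}$. By translation invariance,
\begin{equation}\label{eq:mtp}
\EA\bar l_x\leq\frac1{|B_r|}\sum_{g\in G}\EA\,l_{g^{-1}x}(\xi,o)\leq\frac n{|B_r|}.
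\end{equation}

Let $(\xi^0,\xi)$ be the pair of configurations that defines $T_\delta$. Put $\alpha_x:=T_\delta\bar l_x$ and
$$\Delta(\xi^0):=E\Big[\,2\delta n\,\Phi(\xi)-\sum_x\bar l_x(\xi)\one\{\xi_x\neq\xi^0_x\}\ \Big|\ \xi^0\Big].$$
Average (\ref{eq:cert}) over $g$, use $\one\{\xi_x\neq\xi'_x\}\leq\one\{\xi_x\neq\xi^0_x\}+\one\{\xi^0_x\neq\xi'_x\}$, and take the conditional expectation given $\xi^0$. This yields
\begin{equation}\label{eq:cert2}
\sum_x\alpha_x(\xi^0)\one\{\xi^0_x\neq\xi'_x\}\geq\Delta(\xi^0)\quad\forall\xi'\in\B.
\end{equation}
The set of resampled coordinates is independent of $\xi$. Hence
$$\EA\Delta\geq2\delta np_n-\delta\,\EA\sum_x\bar l_x\geq\delta np_n.$$
As $\Delta\leq2\delta n$, it follows that $\Theta(\Delta\geq\delta np_n/2)\geq p_n/4$.

On the other hand, (\ref{eq:hyp}) and (\ref{eq:mtp}) give
$$\sum_x\EA\alpha_x^2\leq\sum_x\big(\EA\bar l_x^{\,q}\big)^{2/q}\leq\frac1{1-\theta}\sum_x\big(\EA\bar l_x\big)^{2/q}\leq\frac n{1-\theta}\Big(\frac n{|B_r|}\Big)^{2/q-1}.$$
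Here $q<2$ does not depend on $n$, and $|B_r|$ grows exponentially in $n$. So the right side is at most $e^{-4c_2n}$ for some $c_2>0$ and all large $n$. By Markov's inequality, $\sum_x\alpha_x^2\leq e^{-2c_2n}$ outside an event of probability at most $e^{-2c_2n}\leq p_n/8$.

Together with (\ref{eq:cert2}), this shows that $d_c(\xi^0,\B)\geq\delta np_ne^{c_2n}/2$ with probability at least $p_n/8$. By (\ref{eq:tal}),
$$\Theta(\B)\leq8n^2\exp\Big(-\frac{\delta^2e^{2c_2n}}{16n^2}\Big).$$
Since $|B_n|\leq|B_1|^n$, this is smaller than $|B_n|^{-K}$ for large $n$.
\end{proof}

\begin{thm}\label{thm:surv}
If $\beta>1$, the BRWRE survives for $\Theta$-a.a.\ $\omega$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:local} we may assume $\rho\leq1$. Note that $m^*\geq\beta>1$. Take $b$ from Lemma \ref{lem:tail}. Choose integers $J\geq2\ell$ and $I$, and a number $\delta\in(0,1)$, with
$$cJ\geq\frac b2+c_1,\qquad I>\frac{8\ell c_0}b,\qquad(1-\delta)\frac b2-\delta J\log\frac1\gamma\geq\frac b4.$$
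Let $K:=I(J+1)/\delta$. Fix an $n$ as in Lemma \ref{lem:tail}, so large that $|B_n|\geq8$ and $e^{bn/2}\geq4$.

We truncate the process by replacing each $v_s$ with $\min(v_s,R)$, where $R\geq1$. The truncated process is contained in the original one and satisfies (\ref{eq:ell}). Its mean population sizes $W^R_k$ increase to $W_k$ as $R\to\infty$. Call $y$ \emph{good} if $W^R_k(y)\geq e^{bn}/2$ for some $k\leq2\ell n$, and \emph{bad} otherwise. This depends only on the environment in $yB_{2\ell n}$. We fix $R$ so large that $\Theta(y\mbox{ is bad})\leq2|B_n|^{-K}$.

For good $y$ let $k(y)\geq1$ be the smallest such $k$, and for bad $y$ let $k(y):=Jn$. We now select particles of the truncated process, starting with the initial particle at $o$. The \emph{successors} of a selected particle at $y$ are its descendants $k(y)$ generations later that have height at least $\phi(y)+bn/2$. They are selected in turn.

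Let $a(y)$ be the mean number of successors. Since $M^kh\leq h$, the mean number of descendants in a given generation with height below $\phi(y)+bn/2$ is at most $e^{bn/2}$. So for good $y$,
$$a(y)\geq\tfrac12e^{bn}-e^{bn/2}\geq e^{bn/2}.$$
For bad $y$, following $\pi_y$ gives $a(y)\geq\gamma^{Jn}$.

Call $y_0=o,y_1,\dots,y_{k-1}$ a \emph{chain} if $d(y_i,y_{i+1})\leq Jn$ and $\phi(y_{i+1})\geq\phi(y_i)+bn/2$ for all $i$. There are at most $|B_n|^{Jk}$ chains with $k$ vertices. If $|i-j|\geq I$, then $d(y_i,y_j)\geq Ibn/(2c_0)>4\ell n$. So within one residue class of indices modulo $I$, the vertices of a chain are bad independently. If a chain has more than $\delta k$ bad vertices, one class contains at least $\delta k/I$ of them. The probability that this happens for some chain is at most
$$|B_n|^{Jk}\,2^k\big(2|B_n|^{-K}\big)^{\delta k/I}\leq\big(4/|B_n|\big)^k\leq2^{-k}.$$
By the Borel-Cantelli lemma and the choice of $\delta$, for $\Theta$-a.a.\ $\omega$ there is $C(\omega)<\infty$ such that
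\begin{equation}\label{eq:chain}
\prod_{i=0}^{k-1}a(y_i)^{-1}\leq C(\omega)e^{-bnk/4}\quad\mbox{for all $k$ and all chains.}
\end{equation}

Fix such an $\omega$. The selected ancestors of a selected particle of order $k$ sit on a chain. Give the particle the mass on the left side of (\ref{eq:chain}). The total mass $X_k$ of the selected particles of order $k$ is a martingale with $X_0=1$. The number of successors of a particle is bounded, and $a(\cdot)$ is bounded below. Hence, for a constant $C'$,
$$\E_{\omega,o}(X_{k+1}-X_k)^2\leq C'C(\omega)e^{-bnk/4}\,\E_{\omega,o}X_k=C'C(\omega)e^{-bnk/4}.$$
So $(X_k)$ is bounded in $L^2$, and its limit is positive with positive probability. On this event the process survives.
\end{proof}

\subsection{Extinction}\label{sect:ext}

We now show that survival forces $\beta>1$. The height allows us to cut $G$ into layers, so that a particle entering a new layer has an unexplored region ahead of it.

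\begin{lem}\label{lem:layers}
Let $\rho\leq1<m^*$ and $p\in(0,1]$. There are deterministic sets $(U_j)_{j\in\Z}$ and constants $A>0$, $\ell_1\in\{1,2,\dots\}$ with the following properties, for all $j$ and $\Theta$-a.a.\ $\omega$.
\begin{enumerate}
\item[(i)] $\{\phi\geq jA\}\subseteq U_j\subseteq\{\phi\geq(j-1)A\}$, and $U_j$ contains $U_{j+1}$ and all its neighbors.
\item[(ii)] From every $y\in U_j$, an elliptic path in $U_j$ of length at most $\ell_1$ leads to $U_{j+1}$.
\item[(iii)] If the process starts in $U_{j+1}$, the probability that some particle leaves $U_j$ is at most $p/2$.
\item[(iv)] Almost surely on survival, the process visits every $U_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $A:=c_0+c_1+\log(2/p)$, and let $U_j$ be the union of the paths $\pi_x$ with $\phi(x)\geq jA$. Then $\phi\geq jA-c_1$ on $U_j$, and (i) follows. For (ii), write $y=\pi_x(i)$ with $\phi(x)\geq jA$ and follow $\pi_x$ for $\ell_1:=\lceil(A+c_1)/c\rceil$ further steps.

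In (iii) we have $H_0\leq e^{-(j+1)A+c_1}$, while a particle outside $U_j$ makes $H_n>e^{-jA}$. The maximal inequality bounds the probability by $e^{-A+c_1}\leq p/2$.

Finally, $\sup_nH_n<\infty$, so all particles stay in $U_j$ for some random $j$. By (ii), a particle in $U_j$ has a descendant in $U_k$, $k>j$, with probability at least $\gamma^{\ell_1(k-j)}$. So (iv) follows from L\'evy's law.
\end{proof}

The sets $L_j:=U_j\setminus U_{j+1}$ are the \emph{layers}. By (i), a step changes the index of the layer by at most one. Start the process in $L_j$, possibly with killing outside $U_j$. For $k\geq j$, freeze every line of descent when it first enters $U_k$. The frozen particles sit in $L_k$. Let $\F_k$ be generated by this frozen process and by the environment outside $U_k$. The frozen process does not use the environment in $U_k$. Hence:
\begin{enumerate}
\item[(F)] Under the annealed law and given $\F_k$, the environment in $U_k$ is iid with marginal $Q$. Given also $\omega$, the frozen particles start independent copies of the process when they are released.
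\end{enumerate}

\begin{thm}\label{thm:ext}
If $\beta\leq1$, the BRWRE dies out for $\Theta$-a.a.\ $\omega$.
\end{thm}

\begin{proof}
Suppose that $p:=\PA_o(\mbox{survival})>0$. We have to show $\beta>1$. This is clear if $\rho>1$, and $m^*>1$ by Lemma \ref{lem:local}. So we may take the layers of Lemma \ref{lem:layers} for this $p$. We will repeatedly use the elementary bound
\begin{equation}\label{eq:rev}
0\leq X\leq1,\ EX\geq a\quad\Longrightarrow\quad P(X\geq a/2)\geq a/2.
\end{equation}

Say that a particle in $U_j$ is \emph{$j$-successful} if its progeny, killed outside $U_j$, visits every $U_k$. Let $u_j(y)$ be the quenched probability of this event for a particle at $y$. It depends only on the environment in $U_j$. Sending a descendant to $U_{j+1}$ by (ii), and then using (iii) and (iv), we get
\begin{equation}\label{eq:p0}
\EA u_j(y)\geq p_0:=\gamma^{\ell_1}p/2\quad\forall j,\ y\in U_j.
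\end{equation}

Start at $y\in L_j$ and kill particles outside $U_j$. For $k\geq j$, let $Y_k$ be the number of particles frozen in $U_k$, and let $\Gamma_{j,k}(y,z)$ be the quenched mean number of those frozen at $z\in L_k$. Thus $\Gamma_{j,k}(y,z)$ is the weight of the paths in $U_j$ from $y$ to $z$ that meet $U_k$ only at their last vertex. It depends only on the environment in $U_j\setminus U_k$. For $j\leq i\leq k$ we have $\Gamma_{j,k}\geq\Gamma_{j,i}\Gamma_{i,k}$. Moreover,
\begin{equation}\label{eq:Gamma}
\max\big(u_j(y),\gamma^{\ell_1(k-j)}\big)\leq\Gamma_{j,k}\one(y)\leq e^{(k-j+2)A}.
\end{equation}
The upper bound follows from $\sum_z\Gamma_{j,k}(y,z)h(z)\leq h(y)$ and (i).

\underline{Step 1: a uniform bound from below.} We claim that for all $j\leq k$ and all probability measures $\mu$ on $L_j$,
\begin{equation}\label{eq:neg}
\EA\log^-\big(\mu\Gamma_{j,k}\one\big)\leq\Lambda:=\frac2{p_0}\log\frac2{\gamma^{\ell_1}p_0},
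\end{equation}
where $\log^-t:=\max(0,-\log t)$. Let $\Lambda_n$ be the supremum of the left side over all $\mu$ and all $j,k$ with $0\leq k-j\leq n$. It is finite by (\ref{eq:Gamma}).

Fix such $j,k,\mu$. Put $X_i:=\mu\Gamma_{j,i}\one$ and $\tau:=\inf\{i>j:X_i<p_0/2\}$. We have $X_i\geq\sum_y\mu(y)u_j(y)$ for all $i$. So (\ref{eq:p0}) and (\ref{eq:rev}) give $\Theta(\tau=\infty)\geq p_0/2$. On $\{\tau>k\}$ we have $X_k\geq p_0/2$. On $\{\tau=i\}$ with $i\leq k$ we have
$$X_i\geq\gamma^{\ell_1}X_{i-1}\geq\gamma^{\ell_1}p_0/2\qquad\mbox{and}\qquad X_k\geq X_i\cdot\mu_i\Gamma_{i,k}\one,$$
where $\mu_i:=\mu\Gamma_{j,i}/X_i$ is a probability measure on $L_i$. The event $\{\tau=i\}$ and the measure $\mu_i$ are determined by the environment outside $U_i$. So they are independent of $\Gamma_{i,k}$. It follows that
$$\Lambda_n\leq\log\frac2{\gamma^{\ell_1}p_0}+\Big(1-\frac{p_0}2\Big)\Lambda_n,$$
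which proves (\ref{eq:neg}).

\underline{Step 2: many particles cross.} Fix $N\geq1$. We first find $r\geq1$ and $\delta>0$ with
\begin{equation}\label{eq:many}
\PA_y(Y_{j+r}\geq N)\geq\delta\quad\forall j,\ y\in L_j.
\end{equation}
Since $m^*>1$, there are $v$ with $|v|\geq2$ and $\delta_0>0$ such that $\Theta(\omega_o(v)\geq\delta_0)>0$. Choose $a\geq1$ with $2^a\geq N$, and let $r:=2a+1$. By (ii), an elliptic path in $U_j$ of length at most $a\ell_1$ leads from $y$ to some $y'\in L_{j+a}$, and we stop it at its first vertex in that layer. By (i), $y'B_a\subseteq U_j\setminus U_{j+r}$. Consider the event that
\begin{itemize}
\item $\omega_x(v)\geq\delta_0$ for all $x\in y'B_a$,
\item a line of descent follows the path to $y'$,
\item the particle at $y'$ and its progeny reproduce according to $v$ for $a$ generations, and
\item $N$ of the resulting particles each send a descendant to $U_{j+r}$ along an elliptic path in $U_j$ of length at most $r\ell_1$.
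\end{itemize}
Its probability is bounded below uniformly in $j$ and $y$, and it implies $Y_{j+r}\geq N$. This proves (\ref{eq:many}).

Choose $I$ with $(1-\delta)^I\leq p_0/2$, and let $n:=Ir$. By (F) and (\ref{eq:many}), the probability that $1\leq Y_{j+ir}<N$ for all $1\leq i\leq I$ is at most $p_0/2$. By (\ref{eq:p0}), with probability at least $p_0/2$ there is therefore an $i\leq I$ with $Y_{j+ir}\geq N$. Condition on $\F_{j+ir}$ for the first such $i$. By (F), (\ref{eq:p0}) and (\ref{eq:rev}), with conditional probability at least $p_0/2$ a fraction at least $p_0/2$ of the frozen particles is $(j+ir)$-successful. Hence
$$\PA_y\big(Y_{j+n}\geq p_0N/2\big)\geq p_0^2/4.$$
Applying (\ref{eq:rev}) to the quenched probability of this event, we find that $\Gamma_{j,j+n}\one(y)\geq p_0^3N/16$ with $\Theta$-probability at least $p_0^2/8$. With (\ref{eq:neg}), and for $N$ large enough, we arrive at
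\begin{equation}\label{eq:pos}
\EA\log\Gamma_{j,j+n}\one(y)\geq\frac{p_0^2}8\log\frac{p_0^3N}{16}-\Lambda\geq2\quad\forall j,\ y\in L_j.
\end{equation}

\underline{Step 3: from layers to time.} Let $\Gamma^T_{j,j+n}$ be the part of $\Gamma_{j,j+n}$ that comes from paths of length at most $T$. The kernel $M(x,z)h(z)/h(x)$ is substochastic, and its entries along elliptic steps are at least $\gamma e^{-c_0}$. By (ii), from any vertex of $U_j$ the corresponding chain reaches $U_{j+n}$ within $n\ell_1$ steps with probability at least $\kappa:=(\gamma e^{-c_0})^{n\ell_1}$. Therefore
$$\big(\Gamma_{j,j+n}-\Gamma^T_{j,j+n}\big)\one(y)\leq e^{(n+2)A}(1-\kappa)^{\lfloor T/(n\ell_1)\rfloor}.$$
Also $\Gamma^T_{j,j+n}\one(y)\geq\gamma^{n\ell_1}$ for $T\geq n\ell_1$. So by (\ref{eq:pos}) we can fix $T$ such that $\EA\log\Gamma^T_{j,j+n}\one(y)\geq1$ for all $j$ and $y\in L_j$.

Let $o\in L_j$ and put
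$$Z_k:=\Gamma^T_{j,j+n}\,\Gamma^T_{j+n,j+2n}\cdots\Gamma^T_{j+(k-1)n,j+kn}\one(o).$$
The factors are independent. As for directed polymers, see \cite{comets11}, Jensen's inequality gives $\EA\log Z_{k+1}\geq\EA\log Z_k+1$, and so $\EA\log Z_k\geq k$. By (\ref{eq:Gamma}), $k^{-1}\log Z_k\leq(n+2)A$. Fatou's lemma now shows that $\limsup_kk^{-1}\log Z_k>0$ with positive probability. But $Z_k$ is a sum of weights of distinct paths of length at most $kT$, so $Z_k\leq\sum_{i\leq kT}W_i(o)$. This is only possible if $\beta>1$.
\end{proof}

\subsection{The Classification}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $G$ be an infinite finitely generated group, and assume (\ref{eq:ell}) and (\ref{eq:nd}). Then for $\Theta$-a.a.\ $\omega$ and all $x\in G$,
$$\lim_{n\to\infty}\big(\E_{\omega,x}\eta(n)\big)^{1/n}=\beta\in[\rho,\infty],$$
and the BRWRE is in exactly one of the following regimes.
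\begin{enumerate}
\item[(i)] If $\beta\leq1$, it dies out.
\item[(ii)] If $\rho\leq1<\beta$, it survives and is transient.
\item[(iii)] If $\rho>1$, it survives and is strongly recurrent on survival.
\end{enumerate}
Moreover, $\eta(n)^{1/n}\to\beta$ holds $\P_{\omega,x}$-almost surely on survival.
\end{thm}

\begin{proof}
The three regimes are given by Lemma \ref{lem:local} and Theorems \ref{thm:surv} and \ref{thm:ext}.

Let $0<t<\beta$. Consider the BRWRE in which the numbers $v_s$ at $x$ are independent Poisson variables with means $m_x(s)/t$. It satisfies (\ref{eq:ell}) and (\ref{eq:nd}), and its growth constant is $\beta/t>1$. By Theorem \ref{thm:surv} it survives for a.a.\ $\omega$. Its survival probability is at most $t^{-n}W_n(o)$ for every $n$. Hence $\liminf_nW_n(o)^{1/n}\geq t$, and the first limit exists.

By Markov's inequality and the Borel-Cantelli lemma, $\limsup_n\eta(n)^{1/n}\leq\beta$ almost surely. For the lower bound let $1<t<\beta$, and let $E:=\{\liminf_n\eta(n)^{1/n}\geq t\}$. We percolate the family tree as in \cite{lyons90}, keeping each child independently with probability $1/t$. The result is a BRWRE with mean matrix $M/t$ that satisfies our assumptions, so it survives. Given the original tree, its survival probability is at most $\inf_nt^{-n}\eta(n)$. Hence $\P_{\omega,o}(E)>0$ for a.a.\ $\omega$.

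The event $E$ occurs as soon as it occurs for the progeny of one particle. If $\rho>1$, then $o$ is visited infinitely often on survival, and L\'evy's law shows that $E$ holds almost surely on survival.

If $\rho\leq1$, take the layers of Lemma \ref{lem:layers} with $p:=\PA_o(E)$. As in (\ref{eq:p0}), the progeny of a particle in $U_k$, killed outside $U_k$, satisfies $E$ with annealed probability at least $\gamma^{\ell_1}p/2$. On survival every $U_k$ is visited. So by (F), $\PA_o(E\mid\F_k)\geq\gamma^{\ell_1}p/2$ for all large $k$ on survival. Since $\bigcap_kU_k=\emptyset$, the $\F_k$ generate the whole process, and L\'evy's law applies again. Letting $t\uparrow\beta$ along a sequence finishes the proof.
\end{proof}

In the model of \cite{mueller06}, $\rho$ is the product of $m^*$ and the spectral radius of the underlying Random Walk in Random Environment. So Theorem \ref{thm:main} contains the classification given there. In that model survival is certain, and we obtain the following extension to all groups of the result of \cite{comets07b} on the total population.

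\begin{cor}
If every particle has at least one child, then $\beta>1$ and $\eta(n)^{1/n}\to\beta$ almost surely.
\end{cor}

\begin{rem}
The regime and the growth rate depend on $Q$ only through the law of the mean vector $m_o$. We do not give a closed formula for $\beta$. Uniform ellipticity is used in an essential way in Sections \ref{sect:surv} and \ref{sect:ext}. For nearest-neighbor steps on $\Z$, the criterion of \cite{gantert10} only needs a logarithmic moment in its place. We do not know whether such a condition suffices in general.
\end{rem}

\subsection{BRWRE on Amenable Groups and on $\Z^d$}

On $\Z^d$ the spectral radius has an explicit expression, see \cite{mueller06,mueller08}. For a homogeneous random walk, Dougall and Sharp \cite{dougall23} showed that the corresponding formula characterizes amenability. Their use of an invariant mean, applied to the function of Lemma \ref{lem:h}, settles the case of a random environment.

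\begin{thm}\label{thm:amen}
If $G$ is amenable and $m^*<\infty$, then
\begin{equation}\label{eq:amen}
\rho=\min_{\chi}\ \max_{m\in\K}\ \sum_{s\in S}e^{\chi(s)}m(s),
\end{equation}
where the minimum is over all homomorphisms $\chi:G\to\R$. If $G$ is not amenable, then (\ref{eq:amen}) fails for some $Q$.
\end{thm}

\begin{proof}
Applying the matrices $M_\sigma$ to the function $e^\chi$ shows that, on any group, $\rho$ is at most the maximum in (\ref{eq:amen}) for every $\chi$.

Let $G$ be amenable, and let $\mathfrak m$ be a right-invariant mean. Take $h$ from Lemma \ref{lem:h}. Since $\log h$ is Lipschitz, we may define
$$\chi(g):=\mathfrak m\Big(x\mapsto\log\frac{h(xg)}{h(x)}\Big).$$
Right invariance gives $\chi(gg')=\chi(g)+\chi(g')$. By Jensen's inequality and (\ref{eq:h}), for every $m\in\K$,
$$\sum_se^{\chi(s)}m(s)\leq\mathfrak m\Big(x\mapsto\sum_sm(s)\frac{h(xs)}{h(x)}\Big)\leq\rho.$$

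If $G$ is not amenable, take deterministic Poisson offspring laws with $m(s)=1/|S|$. The right side of (\ref{eq:amen}) equals $1$ by the symmetry of $S$. By Kesten's theorem \cite{kesten59}, $\rho<1$.
\end{proof}

\begin{cor}
Let $G$ be amenable. If there is no homomorphism $\chi:G\to\R$ with $\sum_se^{\chi(s)}m_o(s)\leq1$ almost surely, the BRWRE survives and is strongly recurrent on survival. If there is one, the BRWRE is transient, and it survives if and only if $\beta>1$.
\end{cor}

\begin{ex}
Let $G=\Z^d$ and $S=\{\pm e_1,\dots,\pm e_d\}$. Let $m_x$ be iid vectors whose entries are bounded away from $0$ and $\infty$, with constants $\rho$ and $\beta$. Suppose that a particle at $x$ sends independent Poisson numbers of children with means $\lambda m_x(s)$ to its neighbors. By Theorem \ref{thm:main}, the process dies out for $\lambda\leq1/\beta$. It survives and is transient for $1/\beta<\lambda\leq1/\rho$, and it is strongly recurrent on survival for $\lambda>1/\rho$. By (\ref{eq:amen}) and the minimax theorem, as in \cite{mueller06},
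$$\rho=\max_{m\in\hat\K}\ 2\sum_{i=1}^d\sqrt{m(e_i)m(-e_i)},$$
where $\hat\K$ is the convex hull of $\K$. Since $\beta\geq\min_{m\in\K}\sum_sm(s)$, the middle regime is non-empty whenever this minimum exceeds $\rho$. This is the case for a sufficiently strong drift in a fixed direction.
\end{ex}

\end{document}
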